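\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\MI}{\mathbf{MI}}
\newcommand{\MIB}{\mathbf{MI}_{\Box}}
\newcommand{\LB}{\mathcal{L}_{\Box}}
\newcommand{\bd}{{\boxdot}}
\newcommand{\eq}{\leftrightarrow}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Adding disjunction to modal meet-implication logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when disjunction can be added conservatively to an axiomatic extension
of modal meet-implication logic. We prove that this is possible for every
transitive logic containing one of a sequence of Casari formulae, without any
assumption of completeness or local finiteness. The theorem covers all
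extensions of the L\"ob and Grzegorczyk logics and all logics of a strong
modality, and it generalises Kuznetsov's equipollence theorem.

We then give a single axiom that destroys conservativity over intuitionistic
$\mathbf{S4}$ and over $\mathbf{MIPC}$. It follows that conservativity is
undecidable for logics with falsum. Finally, for the meet-implication counterpart
of any classical extension of $\mathbf{K4}$, we show that disjunction is
conservative over all its extensions if and only if it contains a Casari formula.
\end{abstract}

\maketitle

\section{Introduction}

When a connective is added to a logic, one wants to know whether it yields new
theorems in the old language. If it does not, then the larger language can be
used freely to reason about the smaller one. The question is delicate because
axioms are schemes: each of them acquires new substitution instances.

For the meet-implication fragment $\MI$ of intuitionistic logic the answer has
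long been known. Implicative semilattices are locally finite \cite{Die66}, and
the finite ones are Heyting algebras. Hence disjunction and falsum are
conservative over \emph{every} axiomatic extension of $\MI$ \cite{McK68}.

De Groot and Pattinson \cite{GP22} extended $\MI$ with a meet-preserving
modality. They proved that several well-known modal intuitionistic logics are
conservative over the resulting logic $\MIB$. This concerns the least logic
only, whereas modalities for provability, knowledge or computation come with
further axioms. For these, local finiteness is usually lost, and a completeness
theorem need not be available. So we ask: over which extensions of $\MIB$ is
disjunction conservative?

Our answer is given in terms of a sequence of formulae
$\kappa_1,\kappa_2,\dots$. Writing $\bd\phi$ for $\phi\wedge\Box\phi$, the first
of them is a form of Casari's axiom:
\[
  \kappa_1 \;=\; \bd((p\to\Box p)\to p)\to p .
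\]
We prove the following.
\begin{enumerate}
\item Disjunction and falsum are conservative over every transitive logic that
  contains some $\kappa_m$ (Theorem~\ref{thm:cons}). The formula $\kappa_1$
  follows from L\"ob's axiom, from Grzegorczyk's axiom, and from
  $p\to\Box p$. The language may contain further connectives, and the theorem
  also allows us to add the Kuznetsov--Muravitsky modality.
\item There is a disjunction-free axiom over which disjunction is not
  conservative, even in the presence of the axioms of $\mathbf{S4}$ or of
  monadic intuitionistic logic $\mathbf{MIPC}$ (Theorem~\ref{thm:counter}).
  For finitely axiomatised transitive logics with falsum, conservativity is
  undecidable (Theorem~\ref{thm:undec}).
\item Let $\MI(\Lambda)$ be the meet-implication counterpart of a classical
  normal modal logic $\Lambda\supseteq\mathbf{K4}$. Disjunction is conservative
  over all extensions of $\MI(\Lambda)$ if and only if $\MI(\Lambda)$ contains
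  some $\kappa_m$ (Theorem~\ref{thm:class}). The only obstruction is the
  presence of arbitrarily long chains of two-element clusters.
\end{enumerate}

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} introduces the logics, their algebras and the Casari
formulae. Section~\ref{sec:fix} contains the main algebraic argument, which
produces an element that behaves as a join on finitely many polynomials in that
same element. In Section~\ref{sec:cons} we use it to remove disjunctions from
derivations. Section~\ref{sec:counter} gives the counterexample and the
undecidability result, and Section~\ref{sec:class} gives the classification.

\subsection*{Related work}
The separation of the connectives of intuitionistic logic is treated in
\cite{Hor62}. Je\v r\'abek \cite{Jer17} studies conservativity over all axiomatic
extensions of its fragments, and eliminates disjunction from non-modal proofs
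efficiently. The corresponding statement for conjunction fails \cite{Wro80}.
The closest modal result known to us is the local finiteness of nuclear
implicative semilattices \cite{BBC21}, which yields conservativity for
extensions of lax logic. As noted there, the disjunction-free fragment of
$\mathbf{MIPC}$ is not locally finite. Conservativity of diamonds is a different
question, studied in \cite{DM23,GSC24}.

Kuznetsov \cite{Kuz85} proved that the modality of $\mathbf{KM}$ is conservative
over every superintuitionistic logic; see \cite{Mur17} for a full proof. We take
two ideas from him: to eliminate one maximal new subformula at a time, and to
build its replacement by substituting $\top$ for it. This suffices when all
connectives are compatible in the sense of \cite{CC01}. The work in
Section~\ref{sec:fix} is needed because $\Box$ is not compatible. Our critical
quotients are an algebraic form of the maximal clusters of \cite{Fin74}, and the
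connection between Casari's axiom and ``clean'' clusters comes from monadic
intuitionistic logic, see \cite{BBI23}.

\section{Logics and algebras}\label{sec:prelim}

\subsection*{Transitive logics}
The language $\LB$ has connectives $\top,\wedge,\to$ and $\Box$. The logic
$\MIB$ extends $\MI$ with the axiom $\Box(p\to q)\to(\Box p\to\Box q)$ and
necessitation; this is equivalent to the presentation in \cite{GP22}. We allow
the language to have further connectives. Each is declared to be either
\emph{local}, of any finite arity, or \emph{modal}, of arity one. We count
$\top,\wedge,\to$ as local and $\Box$ as modal.

\begin{defi}
A \emph{logic} is a set of formulae that contains $\MIB$ and is closed under
substitution, modus ponens and necessitation. It is \emph{transitive} if it
contains
\[
  \textstyle\bigwedge_i(p_i\eq q_i)\to(f(\vec p\,)\eq f(\vec q\,)),\qquad
  \bd(p\to q)\to(\heartsuit p\to\heartsuit q),\qquad
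  \heartsuit p\to\Box\heartsuit p
\]
for every local $f$ and every modal $\heartsuit$.
\end{defi}

In $\LB$, transitivity just means that $\Box p\to\Box\Box p$ is a theorem. We
write $L+\Gamma$ for the least logic containing $L\cup\Gamma$, and
$\Delta\vdash_L\phi$ if $\phi$ follows from $\Delta\cup L$ by modus ponens and
necessitation. Let $\MI\mathbf{K4}=\MIB+(\Box p\to\Box\Box p)$ and
$\MI\mathbf{S4}=\MI\mathbf{K4}+(\Box p\to p)$. Let $\mathbf{MIPC}^-$ extend
$\MI\mathbf{S4}$ with a modal connective $\Diamond$ and the axioms
\[
  p\to\Diamond p,\qquad \Diamond p\to\Box\Diamond p,\qquad
  \Diamond\Box p\to\Box p,\qquad \Box(p\to q)\to(\Diamond p\to\Diamond q).
\]
This logic is transitive, and adding $\vee$ and $\bot$ to it gives $\mathbf{MIPC}$.

\begin{defi}
Let $L^\vee$ be the least logic, in the language extended with $\vee$, that
contains $L$ and the axiom $(p\vee q\to r)\eq((p\to r)\wedge(q\to r))$. We say
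that $L$ \emph{admits disjunction} if every $\vee$-free theorem of $L^\vee$ is
in $L$.
\end{defi}

The displayed axiom is interderivable with the three usual axioms for disjunction.

\subsection*{Algebras}
Let $L$ be transitive. An \emph{$L$-algebra} is an implicative semilattice with an
operation for each connective, in which all members of $L$ evaluate to $\top$.
Formulae modulo provable equivalence form an $L$-algebra.

An element $u$ is \emph{open} if $u\le\Box u$. Elements of the form $\bd a$ or
$\heartsuit a$ are open, and so are finite meets of open elements. If $u$ is open
and $u\le a$, then $u\le\bd a$. Modal operations are monotone. Write
\[
  a\equiv_u b \quad\text{iff}\quad u\wedge a=u\wedge b .
\]
This is equivalent to $u\le a\eq b$, and also to $u\to a=u\to b$. We shall
constantly use that \emph{local operations respect $\equiv_u$ for every $u$, and
all operations respect $\equiv_u$ if $u$ is open}. Accordingly, every filter $F$
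closed under $\Box$, called an \emph{open filter}, gives a quotient algebra $A/F$.
We use the same name for an element and for its image in a quotient.

\begin{defi}
An open element $o\ne\top$ of an $L$-algebra $B$ is \emph{critical} if every open
element other than $\top$ lies below $o$. A critical element $o$ is \emph{clean}
if $(a\to o)\to a\le a$ for all $a\in B$.
\end{defi}

\begin{lem}\label{lem:crit}
Let $o\in A$ be open and let $F$ be an open filter with $o\notin F$. Then $o$ is
critical in $A/F'$ for some open filter $F'\supseteq F$.
\end{lem}
\begin{proof}
By Zorn's lemma, take $F'\supseteq F$ maximal among the open filters omitting
$o$. Suppose $e$ is open and different from $\top$ in $A/F'$. The filter generated
by $F'$ and $\bd e$ is open and larger than $F'$, so it contains $o$. Hence
$e=\bd e\le o$ in $A/F'$.
\end{proof}

\subsection*{The Casari formulae}
\begin{defi}
Put $\kappa_1=\bd((p_1\to\Box p_1)\to p_1)\to p_1$ and, with $p=p_{j+1}$,
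\[
  \kappa_{j+1}=\Big(\bd\big((p\to\Box p)\to p\big)\wedge
     \bd\big(\bd(\bd p\to\kappa_j)\to p\big)\Big)\to p .
\]
A \emph{Casari logic} is a transitive logic that contains $\kappa_m$ for some $m$.
\end{defi}

\begin{exa}\label{exa:casari}
A transitive logic contains $\kappa_1$ as soon as it contains one of the following.
Here $a$ stands for $(p\to\Box p)\to p$.
\begin{enumerate}
\item The \emph{strength} axiom $p\to\Box p$, which makes $a$ equivalent to $p$.
  This covers lax logic, strong L\"ob logic and $\mathbf{KM}$; see \cite{Lit14}
  for these systems.
\item \emph{L\"ob's axiom} $\Box(\Box p\to p)\to\Box p$. Indeed, $a$ implies
  $\Box p\to p$, so $\bd a$ implies $\Box p$ and then $p$.
\item $\Box p\to p$ and \emph{Grzegorczyk's axiom}
  $\Box(\Box(p\to\Box p)\to p)\to p$. Here $a$ implies $\Box(p\to\Box p)\to p$.
\item $\Box p\to p$ and the \emph{monadic Casari axiom}
  $\Box((p\to\Box p)\to\Box p)\to\Box p$. Here we use that $a$ implies
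  $(p\to\Box p)\to\Box p$.
\item Peirce's law $((p\to q)\to p)\to p$.
\end{enumerate}
\end{exa}

The formula $\kappa_m$ excludes chains of $m$ critical elements that are not clean.

\begin{lem}\label{lem:dirty}
Let $F_1\supseteq\dots\supseteq F_m$ be open filters of $A$ and let
$o_1,\dots,o_m\in A$. Suppose that $o_j$ is critical but not clean in
$B_j=A/F_j$ for all $j$, and that $o_{j+1}\in F_j$ for $j<m$. Then $A$ refutes
$\kappa_m$.
\end{lem}
\begin{proof}
Work in $B_j$. Choose $a$ such that $y_j=((a\to o_j)\to a)\to a$ is not $\top$.
Both $a$ and $a\to o_j$ lie below $y_j$, so
\[
  o_j\le y_j\to o_j\le a\to o_j\le y_j .
\]
Since $o_j$ is critical we have $\bd y_j\le o_j$. Hence
$y_j\to\Box y_j\le y_j\to o_j\le y_j$, that is,
$\bd((y_j\to\Box y_j)\to y_j)=\top$ in $B_j$.

Interpret $p_j$ as a representative of $y_j$ in $A$. We show by induction that
$\kappa_j=y_j\ne\top$ in $B_j$. For $j=1$ this has just been proved. Let
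$e=\bd(\bd y_{j+1}\to\kappa_j)$. In the quotient $B_j$ of $B_{j+1}$ we have
$\top=o_{j+1}\le y_{j+1}$, so $e=\bd\kappa_j\ne\top$ there. Thus $e\ne\top$ in
$B_{j+1}$, and since $e$ is open we get $e\le o_{j+1}\le y_{j+1}$ in $B_{j+1}$.
So the antecedent of $\kappa_{j+1}$ is $\top$ in $B_{j+1}$.
\end{proof}

\section{Representing closure endomorphisms}\label{sec:fix}

Even if $a$ and $b$ have no join, the map $r\mapsto(a\to r)\wedge(b\to r)$ is
available, and a join is precisely an element $c$ for which this map equals
$r\mapsto c\to r$. We need only the following properties of the map, for which
see also \cite{Cir17}.

\begin{defi}
A \emph{closure endomorphism} of an implicative semilattice $A$ is a map
$\nu:A\to A$ such that $\nu(a\wedge b)=\nu a\wedge\nu b$ and
$\nu(a\to b)=a\to\nu b$. Given $\nu$, we put
\[
  U=\{c\in A\mid\nu c=\top\},\qquad Ka=\nu a\to a .
\]
\end{defi}

We have $\nu\top=\nu(\nu\top\to\top)=\nu\top\to\nu\top=\top$. Hence $U$ is a
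filter, and $a\le\nu a$ because $a\to\nu a=\nu(a\to a)=\top$. The second law shows
that $Ka\in U$ for all $a$. It also shows that $\nu$ and $K$ respect every
$\equiv_u$, so they pass to quotients. Finally,
\begin{equation}\label{eq:half}
  c\to a\le\nu a\qquad\text{for all }c\in U,
\end{equation}
since $c\to a\le\nu(c\to a)\wedge\nu c\le\nu a$.

In the next theorem the elements on which $c$ has to represent $\nu$ depend on $c$
itself. A \emph{polynomial} is a term with parameters from the algebra.

\begin{thm}\label{thm:fix}
Let $L$ be a Casari logic, $A$ an $L$-algebra and $\nu$ a closure endomorphism of
$A$. For any polynomials $r_1(x),\dots,r_t(x)$ there is $c\in A$ such that
\[
  c\to r_j(c)=\nu(r_j(c))\qquad(1\le j\le t).
\]
\end{thm}
\begin{proof}
Let $\kappa_m\in L$. List the subterms of the $r_j$ whose main connective is modal
as $\beta_1(x),\dots,\beta_n(x)$, with inner ones first, and write $\beta(x)$ for
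this tuple. Then
\[
  \beta_i(x)=\heartsuit_i\,\psi_i(x,\beta(x)),\qquad r_j(x)=\chi_j(x,\beta(x)),
\]
where $\psi_i(x,\vec y)$ and $\chi_j(x,\vec y)$ are polynomials built with local
operations only, and $\psi_i$ does not contain $y_i,\dots,y_n$. Let $\Psi$ be the
set of all $\psi_i$ and $\chi_j$. Define $T:A^n\to U$ by
\[
  T(v)=\bigwedge_{\psi\in\Psi}K\psi(\top,v).
\]
The map $T$ respects every $\equiv_u$. Since $c\equiv_c\top$, we have
\begin{equation}\label{eq:T}
  c\le T(v)\quad\text{implies}\quad c\le K\psi(c,v)\ \text{ for all }\psi\in\Psi .
\end{equation}
It therefore suffices to find $c\in U$ with $c\le T(\beta(c))$. Indeed,
\eqref{eq:T} then gives $\nu(r_j(c))\le c\to r_j(c)$, and \eqref{eq:half} gives
the converse.

We construct a decreasing sequence in $U$. Put $c_0=\top$. Given $c_k$, define
\begin{align*}
  s_k&=\bd\big(c_k\to T(\beta(c_k))\big),
  & w^k_i&=\bd\big(s_k\to\beta_i(c_k)\big),\\
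  d_k&=c_k\wedge T(w^k),
  & o_k&=\bd\textstyle\bigwedge_i\big(w^k_i\eq\beta_i(d_k)\big).
\end{align*}
For $I\subseteq\{1,\dots,n\}$ let $t_{k,I}=T(v)$, where $v_i=\top$ for $i\in I$
and $v_i=o_k\wedge w^k_i$ for $i\notin I$. Put
\[
  c_{k+1}=d_k\wedge\bigwedge_I\big((o_k\to t_{k,I})\to t_{k,I}\big).
\]
All $c_k$ and $d_k$ lie in the filter $U$.

Intuitively, $s_k$ is the region where $c_k$ is already a solution. The tuple
$w^k$ predicts the modal subterms on the assumption that no new counterexamples to
them appear outside this region. The element $d_k$ acts on the prediction, $o_k$ is
the region where the prediction is right, and $c_{k+1}$ repairs the first places
where it is wrong. We shall prove that $s_{n+m}=\top$, so that $c=c_{n+m}$ is as
required.

\begin{clm}\label{clm:basic}
For all $k$ and $i$:
\begin{enumerate}
\item $s_k\le o_k\le s_{k+1}$;
\item $c_{k+1}\equiv_{o_k}d_k\equiv_{s_k}c_k$ and
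  $\beta_i(c_{k+1})\equiv_{o_k}w^k_i$;
\item $\beta_i(d_k)\le w^k_i$ and $\beta_i(c_{k+1})\le w^k_i$.
\end{enumerate}
\end{clm}
\begin{proof}[Proof of claim]
Since $s_k$ and $\beta_i(c_k)$ are open, $w^k_i\equiv_{s_k}\beta_i(c_k)$. Together
with $s_k\wedge c_k\le T(\beta(c_k))$ this gives $d_k\equiv_{s_k}c_k$. Hence
$\beta_i(d_k)\equiv_{s_k}w^k_i$ for all $i$, so $s_k\le o_k$.

Each $(o_k\to t_{k,I})\to t_{k,I}$ lies above $o_k$, so $c_{k+1}\equiv_{o_k}d_k$.
As $o_k$ is open, we get
$\beta_i(c_{k+1})\equiv_{o_k}\beta_i(d_k)\equiv_{o_k}w^k_i$. Therefore
$c_{k+1}\le T(w^k)\equiv_{o_k}T(\beta(c_{k+1}))$, which yields $o_k\le s_{k+1}$.

For (3), let $c$ be $d_k$ or $c_{k+1}$. Then $c\equiv_{s_k}c_k$, so the open element
$\beta_i(c)$ lies below $s_k\to\beta_i(c_k)$, and hence below $w^k_i$.
\end{proof}

\begin{clm}\label{clm:solve}
If $o_k$ is critical in a quotient $B$ of $A$, then $s_{k+1}=\top$ in $B$.
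\end{clm}
\begin{proof}[Proof of claim]
Work in $B$ and let $I=\{i\mid\beta_i(c_{k+1})=\top\}$. For $i\notin I$ the open
element $\beta_i(c_{k+1})$ lies below $o_k$, so it equals $o_k\wedge w^k_i$ by
Claim~\ref{clm:basic}(2). Thus $t_{k,I}=T(\beta(c_{k+1}))\equiv_{o_k}T(w^k)$.
Since $d_k\le T(w^k)$, it follows that $d_k\le o_k\to t_{k,I}$. The definition of
$c_{k+1}$ now gives $c_{k+1}\le t_{k,I}=T(\beta(c_{k+1}))$.
\end{proof}

The next claim says that in a clean quotient the prediction remains wrong after
the repair. This is what forces progress.

\begin{clm}\label{clm:jump}
If $o_k$ is critical and clean in a quotient $B$ of $A$, then there is $i$ such
that $w^k_i=\top$ and $\beta_i(c_{k+1})\ne\top$ in $B$.
\end{clm}
\begin{proof}[Proof of claim]
Work in $B$, and write $c,d,o,w$ for $c_{k+1},d_k,o_k,w^k$. Suppose there is no such
$i$. If $w_i\ne\top$, then $\beta_i(c)\le w_i\le o$, so $\beta_i(c)=w_i$ by
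Claim~\ref{clm:basic}(2). Hence $\beta(c)=w$.

We show by induction on $i$ that also $\beta_i(d)=w_i$. Put $g=\psi_i(d,w)$ and
$h=\psi_i(c,w)$. Then $w_i=\heartsuit_ih$, and $\beta_i(d)=\heartsuit_ig$ by the
induction hypothesis. We prove that $h\le g$.

Since $c\le d$ we have $c\equiv_cd$, so $h\equiv_cg$. By \eqref{eq:half} this gives
$h\le c\to g\le\nu g$. On the other hand $d\le\nu g\to g$ by \eqref{eq:T}.
Therefore $h\wedge d\le g$. Now let $e=h\wedge(g\to o)$. Then $e\wedge d\le o$, and
since $d\equiv_oc$ we get $e\wedge d\le c$. So $d\equiv_ec$, whence $g\equiv_eh$,
whence $e\le g$. Using that $o$ is clean, we obtain
\[
  h\le(g\to o)\to g\le g .
\]
By monotonicity and Claim~\ref{clm:basic}(3),
$w_i=\heartsuit_ih\le\heartsuit_ig=\beta_i(d)\le w_i$. This completes the
induction. But $\beta(d)=w$ means that $o=\top$, a contradiction.
\end{proof}

Now let $M=n+m$ and suppose that $s_M\ne\top$. Then
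$o_0\le\dots\le o_{M-1}<\top$. Applying Lemma~\ref{lem:crit} successively to
$o_{M-1},\dots,o_0$, we find open filters $F_{M-1}\subseteq\dots\subseteq F_0$ such
that $o_k$ is critical in $B_k=A/F_k$. Let $k<l<M$. By Claims~\ref{clm:basic}
and~\ref{clm:solve}, in $B_k$ we have $s_l=o_l=\top$ and $c_l=c_{k+1}$, so that
\begin{equation}\label{eq:later}
  w^l_i=\beta_i(c_{k+1})\quad\text{in }B_k .
\end{equation}
Whenever $o_k$ is clean in $B_k$, choose an index $i(k)$ as in
Claim~\ref{clm:jump}. For $l>k$, equation \eqref{eq:later} shows that
$w^l_{i(k)}\ne\top$ in $B_k$, and hence in $B_l$. So $k\mapsto i(k)$ is injective.
It follows that $o_k$ is clean in $B_k$ for at most $n$ values of $k$. Applying
Lemma~\ref{lem:dirty} to $m$ of the remaining values, we find that $A$ refutes
$\kappa_m$. This contradiction proves the theorem.
\end{proof}

\section{Conservative extensions}\label{sec:cons}

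We now add a connective for each definable closure endomorphism.

\begin{defi}
A \emph{closure formula} for $L$ is a formula $\nu(\vec p,r)$ such that $L$ contains
\[
  \nu(\vec p,q\wedge r)\eq\big(\nu(\vec p,q)\wedge\nu(\vec p,r)\big)
  \quad\text{and}\quad
  \nu(\vec p,q\to r)\eq\big(q\to\nu(\vec p,r)\big).
\]
Extend the language with a connective $*_\nu$ for each closure formula $\nu$. Let
$L^*$ be the least logic in this language that contains $L$ and the axioms
\begin{equation}\label{eq:new}
  (*_\nu(\vec p\,)\to r)\eq\nu(\vec p,r).
\end{equation}
\end{defi}

\begin{exa}\label{exa:closure}
The following are closure formulae for every logic.
\begin{enumerate}
\item $(p_1\to r)\wedge(p_2\to r)$. The new connective is disjunction.
\item $\top$. The new connective is falsum.
\item $(r\to p)\to r$. The second law holds because $q\to r$ is equivalent to $r$
  under the assumption $q$. For the first, the formula is monotone in $r$.
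  Conversely, assume $(q\to p)\to q$, $(r\to p)\to r$ and $q\wedge r\to p$. From
  $q$ we obtain $r\to p$, then $r$, then $p$. So $q\to p$ holds, and hence $q$; by
  symmetry $r$ holds too.

  Write $\triangleright$ for the new connective. Taking $r$ in \eqref{eq:new} to be
  $\triangleright p$, $p$ and $q\vee(q\to p)$ yields the axioms of $\mathbf{KM}$,
  namely $p\to\triangleright p$, $(\triangleright p\to p)\to p$ and
  $\triangleright p\to q\vee(q\to p)$.
\end{enumerate}
\end{exa}

\begin{thm}\label{thm:cons}
Let $L$ be a Casari logic and let $\Delta\cup\{\phi\}$ be a set of formulae in the
language of $L$. If $\Delta\vdash_{L^*}\phi$, then $\Delta\vdash_L\phi$. In
particular, $L$ admits disjunction.
\end{thm}
\begin{proof}
Call a formula \emph{new} if its main connective is some $*_\nu$. If we treat new
formulae as additional atoms, then every formula of the extended language becomes a
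formula of the old one. Write $\vdash$ for $\vdash_L$ over this larger set of atoms.
By assumption $\Delta\cup\Gamma\vdash\phi$ for a finite set $\Gamma$ of instances of
\eqref{eq:new}. We use induction on the number of distinct new subformulae of
$\Gamma$, at any depth. If there are none, then $\Gamma$ is empty, and substituting
$\top$ for the additional atoms gives $\Delta\vdash_L\phi$.

Otherwise let $\theta=*_\nu(\vec\psi)$ be a longest new subformula of $\Gamma$. It
does not occur inside any other one. Let
\begin{equation}\label{eq:inst}
  (\theta\to\chi_j)\eq\nu(\vec\psi,\chi_j)\qquad(1\le j\le t)
\end{equation}
be the instances in $\Gamma$ that belong to $\theta$. Let $A$ be the
Lindenbaum--Tarski algebra of $L$ whose atoms are the proposition letters and the
new subformulae of $\Gamma$ other than $\theta$. Then $\nu(\vec\psi,-)$ is a closure
endomorphism of $A$, and each $\chi_j$ is a polynomial over $A$ in the variable
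$\theta$. Theorem~\ref{thm:fix} provides a formula $\xi$ over these atoms whose
substitution for $\theta$ turns all of \eqref{eq:inst} into theorems of $L$.

Apply this substitution to the derivation. It leaves $\Delta$ and $\phi$ unchanged.
The other members of $\Gamma$ remain instances of \eqref{eq:new}, because $\theta$
does not occur in the new formulae to which they belong. Their new subformulae are
now among those of $\Gamma$ other than $\theta$, so the induction hypothesis applies.
\end{proof}

\begin{cor}\label{cor:list}
Disjunction, falsum and $\triangleright$ are jointly conservative over every
transitive logic that contains the axioms of one of the items of
Example~\ref{exa:casari}. This includes every extension of $\mathbf{MIPC}^-$ with the
monadic Casari axiom.
\end{cor}

By taking $\Box$ to be the identity, we obtain the same for every axiomatic extension
of $\MI$ with arbitrary local connectives. If the local connectives are those of
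intuitionistic logic, this gives Kuznetsov's theorem. In algebraic terms we have:

\begin{cor}
Every algebra $A$ for a Casari logic embeds into an algebra that satisfies the same
identities as $A$ and whose underlying semilattice is a Heyting algebra.
\end{cor}
\begin{proof}
Let $L$ be the set of formulae valid in $A$; this is a Casari logic. Take a
proposition letter for each element of $A$, and let $\Delta$ consist of the formulae
that evaluate to $\top$ under the obvious valuation. The formulae of the extended
language, modulo $\Delta\vdash_{L^*}\phi\eq\psi$, form an $L$-algebra with finite
joins. By Theorem~\ref{thm:cons} the natural homomorphism from $A$ into it is
injective.
\end{proof}

\section{Logics that do not admit disjunction}\label{sec:counter}

Let $c,p,q_1,q_2,q_3,r,s$ be proposition letters, let $i$ range over $\{1,2,3\}$,
and put $u_i=\bigwedge_{j\ne i}q_j$. Define
\begin{align*}
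  \gamma&=\big((\bd s\to p)\to p\wedge\bd s\big)\wedge
     \textstyle\bigwedge_i\big((u_i\to q_i)\to p\wedge q_i\big),\\
  \rho&=\bd\gamma\to\big(((r\to s)\to r)\to r\big),\\
  \lambda&=\Box((p\to c)\to p),\\
  \delta&=\textstyle\bigwedge_i(u_i\to c)\wedge
     \big(c\wedge\bigwedge_i(u_i\to\lambda)\to\lambda\big),\\
  \alpha&=\bd\delta\to\rho .
\end{align*}

\begin{lem}\label{lem:derive}
If $\alpha\in L$, then $\rho\in L^\vee$.
\end{lem}
\begin{proof}
Substituting $u_1\vee u_2\vee u_3$ for $c$ turns $\delta$ into a theorem and leaves
$\rho$ unchanged.
\end{proof}

We construct algebras that validate $\alpha$ and refute $\rho$.

\begin{defi}
A \emph{structure} is a tuple $(Y,\le,R,P)$, where $(Y,\le)$ is a possibly empty
poset, $R$ is a transitive relation with ${\le}\circ R\circ{\le}=R$, and $P$ is a
field of subsets of $Y$ closed under the box operators of $\le$ and $R$. Formulae of
$\LB$ are interpreted as upsets in $P$, using $\le$ for $\to$ and $R$ for $\Box$.
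\end{defi}

\subsection*{The frames}
Let $X$ consist of points $a_{i,k},x_k,y_k,z_k$, for $k\in\omega$, and a point
$\infty$. The order $\le$ is generated by
\begin{gather*}
  a_{i,k+1}<a_{i,k},\qquad x_k<a_{1,k},\qquad x_k<a_{2,k},\qquad
  y_k<x_k,\qquad y_k<a_{3,k},\\
  z_k<y_k,\qquad z_k<a_{1,l}\ \ (l\in\omega),\qquad \infty<z_0 .
\end{gather*}
Write $E_i$ for the chain $\{a_{i,k}\mid k\in\omega\}$. We use two linear preorders on
$X$. Each is given by a well-ordered list of clusters, and a point sees its own
cluster and all earlier ones.
\begin{itemize}
\item For $R_1$, list $\{a_{1,k}\},\{a_{2,k}\},\{a_{3,k}\},\{x_k,y_k\}$ for
  $k=0,1,\dots$, then $\{z_0\},\{z_1\},\dots$, and finally $\{\infty\}$.
\item For $R_2$, list $\{a_{1,0},a_{2,0},a_{3,0}\}$, then
  $\{x_k,y_k,a_{1,k+1},a_{2,k+1},a_{3,k+1}\}$ for $k=0,1,\dots$, and finally
  $\{\infty,z_0,z_1,\dots\}$.
\end{itemize}
Both preorders contain $\le$. In both, $x_k$ sees $y_k$, each $z_k$ sees $z_0$, and
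$\infty$ sees every point. No $a_{i,k}$, $x_k$ or $y_k$ sees $\infty$ or any $z_l$.
Moreover, $a_{i,k}$ sees $x_l$ and $y_l$ exactly when $l<k$.

Let $Q=(Y,\le,R,P)$ be a structure in which each point has at most one proper
$\le$-successor, and let $h\in\{1,2\}$. Form the disjoint union of the posets $Y$ and
$X$, with the relation $R\cup R_h\cup(X\times Y)$ and all sets whose trace on $Y$ lies
in $P$. This is a structure, which we denote by $Q\oplus X_h$. Call an upset $V$ with
$V\cap Y\in P$ \emph{admissible} if, for all but finitely many $k$,
\begin{equation}\label{eq:adm}
  a_{1,k},a_{2,k}\in V\quad\text{implies}\quad x_k\in V .
\end{equation}

\begin{prop}\label{prop:model}
The admissible sets of $Q\oplus X_h$ include $\emptyset$ and are closed under
$\top,\wedge,\to$ and $\Box$. The resulting algebra validates $\alpha$ and refutes
$\rho$.
\end{prop}
\begin{proof}
The cases of $\emptyset$, $\top$ and $\wedge$ are clear. Suppose \eqref{eq:adm} holds
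for $V$ and $k$, and $a_{1,k},a_{2,k}\in W\to V$. If $x_k\in W$, then both points lie
in $W$, hence in $V$, so $x_k\in V$. Thus $x_k\in W\to V$. Next, a set closed under the
modal relation either contains only finitely many $a_{1,k}$ or contains all $x_l$. So
$\Box V$ is admissible.

Given a valuation, call a point an \emph{$i$-witness} if it satisfies $u_i$ and refutes
$q_i$. Witnesses for different indices are $\le$-incomparable. A point satisfies
$\gamma$ if and only if every point $v$ above it has the following properties.
\begin{enumerate}
\item[(a)] If $v$ refutes $p$ or $q_i$, then there is an $i$-witness $v'\ge v$.
\item[(b)] If $v$ refutes $p$ or $\bd s$, then some $v'\ge v$ satisfies $\bd s$ and
  refutes $p$.
\end{enumerate}

To refute $\rho$, let $q_i$ fail exactly on ${\downarrow}E_i$, let $p$ fail exactly at
the points $y_k$, $z_k$ and $\infty$, let $s$ fail exactly at $z_0$ and $\infty$, and
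let $r$ fail exactly at $\infty$. This valuation is admissible. Every point of $E_i$ is
an $i$-witness, and every $y_k$ satisfies $\bd s$, so (a) and (b) hold everywhere. Since
$\infty$ satisfies $(r\to s)\to r$ and refutes $r$, it refutes $\rho$.

Now suppose that an admissible valuation refutes $\alpha$. Then some point $w$ satisfies
$\bd\delta$, $\bd\gamma$ and $(r\to s)\to r$, and refutes $r$.

\begin{clm}
We have $w=\infty$, and $p$ fails exactly at the points $y_k$, $z_k$ and $\infty$.
\end{clm}
\begin{proof}[Proof of claim]
Since $w$ refutes $r\to s$, some $w'>w$ refutes $s$. By (b), some $w''>w'$ refutes $p$.
By (a), there are three pairwise incomparable points above $w''$. The only points with
this property are $y_k$, $z_k$ and $\infty$. As $w<w'<w''$, we must have $w=\infty$ and
$w'=z_0$. So $\gamma$ and $\delta$ hold everywhere, and by (a) the letter $p$ can fail
only at the listed points. Each $z_k$ sees $z_0$ and therefore refutes $\bd s$. By (b),
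$p$ fails at a point strictly above $z_k$, which can only be $y_k$. Hence $p$ also fails
at $z_k$ and $\infty$.
\end{proof}

\begin{clm}
Every $a_{j,k}$ satisfies $c$, and no $x_k$ satisfies any $u_i$.
\end{clm}
\begin{proof}[Proof of claim]
By (a) there are witnesses for all three indices above $y_k$. Being pairwise
incomparable, they lie one in each chain $E_j$. Let $v\in E_j$ be the $i$-witness. Then
$a_{j,k}\le v$, so $a_{j,k}$ refutes $q_i$. If it also refuted $q_l$ with $l\ne i$, then
(a) would give an $l$-witness in $E_j$, comparable with $v$. So $a_{j,k}$ is itself an
$i$-witness, and it satisfies $c$ by $\delta$. Finally, $x_k$ lies below witnesses for two
different indices, so it refutes every $u_i$.
\end{proof}

Since the value of $c$ is admissible, some $x_k$ satisfies $c$. Take $k$ least. All points
strictly above $y_l$ satisfy $p$, and all of them except possibly $x_l$ satisfy $c$. Hence
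$(p\to c)\to p$ fails at $y_l$ if and only if $x_l$ satisfies $c$. As $x_k$ sees $y_k$, it
refutes $\lambda$. A point strictly above $x_k$ is of the form $a_{j,l}$ with $l\le k$, and
the only points refuting $p$ that it sees are the $y_{l'}$ with $l'<l$. So it satisfies
$\lambda$. Therefore $x_k$ satisfies $c$ and each $u_i\to\lambda$ but refutes $\lambda$,
contradicting $\delta$.
\end{proof}

\begin{thm}\label{thm:counter}
None of $\MIB+\alpha$, $\MI\mathbf{S4}+\alpha$ and $\mathbf{MIPC}^-+\alpha$ admits
disjunction. In each case $\rho$ is derivable with disjunction but not without it.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:derive} it suffices to show that $\rho\notin\mathbf{MIPC}^-+\alpha$. Take
$Q$ empty and $h=2$, and let $\Diamond V$ be the image $R_2[V]$. This set is closed under
$R_2$, hence admissible. All axioms of $\mathbf{MIPC}^-$ except the last hold because $R_2$
is a preorder. For the last, observe that whenever $vR_2w$, there is $v'\ge v$ in the cluster
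of $w$. If $v\in V$ and $w\in\Box(V\to W)$, then $v'\in W$, so $w\in\Diamond W$. Now apply
Proposition~\ref{prop:model}.
\end{proof}

Consequently these logics are incomplete for every semantics whose algebras of propositions
have binary joins. For the first two, this includes Kripke frames, finite algebras and the
semilattice frames of \cite{GP22}.

\subsection*{Undecidability}
We use the following result, for which see \cite[Chapter 16]{CZ97}: there is a classical
normal modal logic $\Lambda_0=\mathbf{K4}+\chi$, with $\chi$ a single formula, whose set of
variable-free theorems is undecidable. The reduction follows Chagrov's scheme for undecidable
properties of logics \cite[Chapter 17]{CZ97}.

\begin{thm}\label{thm:undec}
Given a finite set $\Gamma$ of formulae in $\top,\bot,\wedge,\to,\Box$, it is undecidable
whether $\MI\mathbf{K4}+(\bot\to p)+\Gamma$ admits disjunction.
\end{thm}
\begin{proof}
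Write classical formulae using these connectives, with $\neg\phi=\phi\to\bot$, and regard
$\bot$ as local. Put $\varepsilon=\bd(\neg\neg\Box\bot\to\Box\bot)$. For a variable-free formula
$\sigma$, let $L_\sigma$ be the logic given by the set $\Gamma$ consisting of
\[
  \alpha,\qquad \varepsilon\to(((p\to q)\to p)\to p),\qquad \varepsilon\to\chi,\qquad
  \bd(\varepsilon\to\sigma)\to\kappa_1 .
\]
We show that $L_\sigma$ admits disjunction if and only if $\sigma\in\Lambda_0$.

Since $\varepsilon\to\Box\varepsilon$ is a theorem, induction on derivations shows that
$\varepsilon\to\phi\in L_\sigma$ for all $\phi\in\Lambda_0$. So if $\sigma\in\Lambda_0$, then
$\kappa_1\in L_\sigma$ and Theorem~\ref{thm:cons} applies.

Suppose $\sigma\notin\Lambda_0$. Take a transitive general frame $Q_0$ for $\Lambda_0$ that refutes
$\sigma$, ordered discretely. Let $Q$ be its disjoint union with two points $b<b'$, on which the
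modal relation is $\{(b,b')\}$. The irreflexive point $b'$ validates $\Lambda_0$, since otherwise
$\neg\Box\bot\in\Lambda_0$ and the variable-free theorems of $\Lambda_0$ would be decidable. In
$Q\oplus X_1$ the formula $\varepsilon$ holds exactly on $Q_0$ and at $b'$, so the second and third
axioms are valid. The last axiom holds on $X$ because its antecedent fails throughout $X$. It holds
on $Q$ by items (1) and (5) of Example~\ref{exa:casari}. By Proposition~\ref{prop:model} and
Lemma~\ref{lem:derive} we get $\rho\in L_\sigma^\vee\setminus L_\sigma$.
\end{proof}

\section{Counterparts of classical modal logics}\label{sec:class}

We now show that the Casari formulae give an exact criterion for logics defined by classical
conditions on the modal relation. The definition follows the bimodal semantics of \cite{WZ99}.

\begin{defi}
Let $\Lambda\supseteq\mathbf{K4}$ be a classical normal modal logic. A \emph{$\Lambda$-structure} is
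a structure $(Y,\le,R,P)$ such that the general frame $(Y,R,P)$ validates $\Lambda$. We write
$\MI(\Lambda)$ for the transitive logic consisting of the $\LB$-formulae valid in all
$\Lambda$-structures.
\end{defi}

Let $C_n$ be the set $\{1,\dots,n\}\times\{0,1\}$, in which $(j,e)$ sees $(j',e')$ when $j'\le j$. This
is a chain of $n$ two-element clusters. For a possibly empty transitive general frame $Q$, define
$Q\oplus C_n$ as before: every point of $C_n$ sees all of $Q$, and all subsets of $C_n$ are allowed.

\begin{thm}\label{thm:class}
For every normal modal logic $\Lambda\supseteq\mathbf{K4}$, the following are equivalent.
\begin{enumerate}
\item Every logic in $\LB$ that contains $\MI(\Lambda)$ admits disjunction.
\item $\MI(\Lambda)$ contains some $\kappa_m$.
\item There is no $Q$ such that $Q\oplus C_n$ validates $\Lambda$ for all $n\ge1$.
\end{enumerate}
\end{thm}
\begin{proof}
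Theorem~\ref{thm:cons} shows that (2) implies (1).

To see that (1) implies (3), suppose that such a $Q$ exists, and order it discretely. We show that
$Q\oplus X_1$ is a $\Lambda$-structure. Suppose a classical formula $\chi$ fails at a point $w$. Keep
$Q$, the point $\infty$ and the cluster of $w$. For each subformula $\Box\psi$ of $\chi$ such that $\psi$
fails somewhere in $X$, also keep the earliest cluster of $X$ in which it fails. By induction, deleting
all other points does not change the truth of subformulae of $\chi$ at the remaining ones. What remains
of $X$ is a finite chain of reflexive clusters of size at most two, and hence a bounded morphic image of
some $C_n$. So $\chi$ fails in $Q\oplus C_n$, and $\chi\notin\Lambda$. Now Proposition~\ref{prop:model}
and Lemma~\ref{lem:derive} show that $\MI(\Lambda)+\alpha$ does not admit disjunction.

Finally, assume that (2) fails. We construct a frame $Q$ that violates (3). In the rest of this proof
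$\Diamond$ abbreviates the classical $\neg\Box\neg$. Let $\Sigma$ be the following set of classical
formulae, where $j\ge1$, the $h_j$ and $p_j$ are proposition letters, and $\sigma$ is variable-free:
\begin{gather*}
  h_j,\qquad \bd(\Diamond h_j\vee h_{j+1}\to h_j),\\
  \bd\big(h_j\to\Diamond(h_j\wedge\neg h_{j+1}\wedge p_j)\wedge
     \Diamond(h_j\wedge\neg h_{j+1}\wedge\neg p_j)\big),\\
  \Diamond(\neg h_1\wedge\sigma)\to\bd\big(h_1\to\Diamond(\neg h_1\wedge\sigma)\big).
\end{gather*}

\begin{clm}
The set $\Sigma$ is $\Lambda$-consistent.
\end{clm}
\begin{proof}[Proof of claim]
It suffices to satisfy the formulae with $j\le n$ and $\sigma$ in a finite set $S$. Put
$m=(|S|+1)(n+1)+1$, and take a $\Lambda$-structure with a valuation refuting $\kappa_m$. For $j\le m$,
call a point \emph{$j$-bad} if it satisfies the antecedent of $\kappa_j$ and refutes $p_j$. Note that this
antecedent persists along $\le$ and $R$. Let $G_j$ be the set of points that see a $j$-bad point. It lies
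in $P$ and is closed under $R$-predecessors.

A $j$-bad point $x$ refutes $p_j\to\Box p_j$. So there are $x\le x'Rx''$ such that $x'$ satisfies $p_j$ and
$x''$ refutes it. Then $x''$ is $j$-bad, so $x,x'\in G_j$. In particular $G_m\ne\emptyset$, and every point
of $G_j$ sees points of $G_j$ with either truth value of $p_j$.

A $(j+1)$-bad point refutes $\bd(\bd p_{j+1}\to\kappa_j)$. So it is related by $\le$ or $R$ to a $j$-bad
point satisfying $\bd p_{j+1}$, and the latter lies in $G_j\setminus G_{j+1}$. Hence every point of
$G_{j+1}$ sees a point of $G_j\setminus G_{j+1}$, and $G_{j+1}\subseteq G_j$. Combining the two
observations, for $j<m$ every point of $G_j$ sees points of $G_j\setminus G_{j+1}$ with either truth value
of $p_j$.

Let $\tau(x)$ be the set of $\sigma\in S$ such that $\Diamond\sigma$ holds classically at $x$, and let $t_j$
be the least size of $\tau(x)$ for $x\in G_j$. Then $0\le t_1\le\dots\le t_m\le|S|$, so $t_i=t_{i+n+1}$ for
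some $i$. Choose $w\in G_{i+n+1}$ with $|\tau(w)|=t_i$. Since $\tau$ decreases along $R$, every point of
$G_i$ seen by $w$ has the same value of $\tau$ as $w$.

Reinterpret $h_j$ as $G_{i+j}$ and $p_j$ as the truth set of $p_{i+j}$, for $j\le n+1$. The required
formulae of the first three kinds then hold at $w$. For the last kind, let $\sigma\in\tau(w)$, and let
$x\in G_{i+1}$ be equal to $w$ or seen by $w$. Then $x$ sees some $y\in G_i\setminus G_{i+1}$. As
$\tau(y)=\tau(w)$, the point $y$ sees a point satisfying $\sigma$, and this point lies outside $G_{i+1}$.
So $x$ satisfies $\Diamond(\neg h_1\wedge\sigma)$.
\end{proof}

Consider the submodel of the canonical model of $\Lambda$ generated by a point $w\supseteq\Sigma$. The set
$Y$ of points refuting $h_1$ is closed under successors. Let $Q$ be the general frame on $Y$ whose sets are
those defined by variable-free formulae. Each nonempty such set contains a point seen by $w$. By the last
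formulae in $\Sigma$, every point outside $Y$ therefore sees a point of it.

Fix $n$. Send a point outside $Y$ to $(j,e)\in C_n$, where $j\le n$ is largest such that $h_j$ holds and $e$
is the truth value of $p_j$. By the other formulae in $\Sigma$, this defines a bounded morphism $f$ from the
complement of $Y$ onto $C_n$. Hence $V\mapsto(V\cap Y)\cup f^{-1}(V\cap C_n)$ embeds the modal algebra of
$Q\oplus C_n$ into the algebra of definable sets of the model. The latter validates $\Lambda$, and so does
$Q\oplus C_n$.
\end{proof}

Above $\mathbf{S4}$ we can dispense with $Q$. Write $\circ$ for a single reflexive point.

\begin{cor}
Let $\Lambda\supseteq\mathbf{S4}$. All extensions of $\MI(\Lambda)$ in $\LB$ admit disjunction if and only if
some frame $\circ\oplus C_n$ refutes $\Lambda$. For $\Lambda=\mathbf{S4}+\chi$ this is decidable from $\chi$.
\end{cor}
\begin{proof}
If $Q\oplus C_{n+1}$ validates $\Lambda$, then collapsing $Q$ and the first cluster to one point is a bounded
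morphism onto $\circ\oplus C_n$. So in (3) it suffices to consider $Q=\circ$. By the selection of clusters used
in the proof above, if some $\circ\oplus C_n$ refutes $\chi$, then one does with $n$ at most two more than the
number of subformulae of $\chi$.
\end{proof}

For example, the conditions of Theorem~\ref{thm:class} hold for $\mathbf{GL}$, for $\mathbf{Grz}$ and for all
logics of finite depth. They fail for $\mathbf{K4}$, $\mathbf{S4}$, $\mathbf{S4.1}$, $\mathbf{S4.2}$ and
$\mathbf{S4.3}$.

\section{Conclusion}

We have shown that disjunction is conservative over all Casari logics, that it is not conservative in general,
and that the Casari formulae mark the exact boundary among counterparts of classical transitive logics. Three
questions remain open.

\subsection*{Diamonds}
Theorem~\ref{thm:cons} does not extend to the addition of the diamond of $\mathbf{IK}$. That logic proves
$\neg\neg\Box\bot\to\Box\bot$ \cite{DM23}, so together with the strong L\"ob axiom $(\Box p\to p)\to p$ it
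proves $\Box p$, which strong L\"ob logic does not. Over which extensions of $\MIB$ is $\mathbf{IK}$
conservative?

\subsection*{Length of proofs}
The proof of Theorem~\ref{thm:cons} is effective, but it removes disjunctions one at a time and may enlarge a
derivation considerably. We do not know whether there is a polynomial simulation, as there is for extended
Frege systems without modalities \cite{Jer17}.

\subsection*{Undecidability without falsum}
Theorem~\ref{thm:undec} relies on variable-free formulae. We do not know whether it holds for logics in $\LB$,
or above $\MI\mathbf{S4}$.

\end{document}
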